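\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\brac}[1]{\left( #1\right)}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Ranks and determinants of matrices of fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We count the $m\times n$ matrices of a given rank whose entries are rational numbers, or unit fractions, of height at most $H$. We find the correct power of $H$ in all cases, and an asymptotic formula with a power saving in all cases except that of square matrices of rank one. In particular, for $n\geq 3$, almost every such singular $n\times n$ matrix has two dependent rows or two dependent columns. We also find the optimal uniform exponent for the number of matrices with a given determinant. This closes gaps left by Afifurrahman, Kuperberg, Ostafe, and Shparlinski, and proves the determinant bound which they predicted for unit fractions. The proofs rest on a moment estimate for the number of points of bounded height in a rational subspace.
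\end{abstract}
\maketitle

\section{Introduction}
Integer matrices of a given rank were counted by Katznelson in the 1990s, using the geometry of numbers. This paper solves the corresponding problem for matrices of fractions, whose rows no longer range over the points of a lattice in a box.

For an integer $H\geq 2$ let
\[\cF(H)=\{a/q : \abs{a}\leq H,\ 1\leq q\leq H\}\quad\textrm{and}\quad \cE(H)=\{\pm 1/q : 1\leq q\leq H\},\]
where $a$ and $q$ are integers. Thus $\abs{\cF(H)}=\frac{12}{\pi^2}H^2+O(H\log H)$ and $\abs{\cE(H)}=2H$. Throughout, $\cS$ stands for either of these two sets.

\subsection{Singular matrices}
Choose the entries of an $n\times n$ matrix independently and uniformly from $\cS$. How likely is it to be singular? The first two rows agree with probability $\abs{\cS}^{-n}$. In the other direction, Afifurrahman, Kuperberg, Ostafe, and Shparlinski \cite{AKOS} proved that the probability is at most $\abs{\cS}^{-n/2+o(1)}$, with improvements when $n=2$ and, for unit fractions, when $n=3$. We show that the lower bound has the right order.\footnote{The dimensions are fixed, and implied constants may depend on them, and on $\epsilon$ where it appears. The letter $c$ denotes a positive constant which depends only on $n$ and may change from line to line.}

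\begin{theorem}\label{th-sing}
Let $n\geq 3$. A random $n\times n$ matrix with entries in $\cS$ is singular with probability
\[\brac{C_n+O(H^{-c})}\abs{\cS}^{-n},\]
where $C_n>0$ depends only on $n$ and on which of the two sets is meant. All but a proportion $O(H^{-c})$ of the singular matrices have two linearly dependent rows or two linearly dependent columns.
\end{theorem}

For unit fractions the constant is
\[C_n=n(n-1)\brac{4\frac{\zeta(n-1)}{\zeta(n)}-2}.\]

Integers behave differently. By Katznelson's theorem \cite{Ka93}, a matrix with integer entries in $[-H,H]$ is singular with probability of order $H^{-n}\log H$, and for $n\geq 3$ dependent pairs of rows or columns account for only $O(H^{-n})$ of this. Theorem~\ref{th-sing} is closer to what happens when the set of entries is fixed and $n\to\infty$, for which see Tikhomirov \cite{Ti}, Jain, Sah, and Sawhney \cite{JSS}, and the recent preprint of Hu, Song, and Wu \cite{HSW}.

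\subsection{Matrices with a given determinant}
No value of the determinant is taken much more often than zero.

\begin{theorem}\label{th-det}
Let $n\geq 2$ and $\epsilon>0$. Uniformly for $\delta\in\bbq$, the number of $n\times n$ matrices with entries in $\cS$ and determinant $\delta$ is
\[\ll \abs{\cS}^{n^2-n+\epsilon}.\]
\end{theorem}

The case $\delta=0$ shows that the exponent cannot be lowered. For $\cF(H)$ and $n\geq 3$, Theorem~\ref{th-det} replaces the bound $H^{2n^2-n+o(1)}$ of \cite{AKOS} by $H^{2n^2-2n+o(1)}$. For $\cE(H)$ it gives $H^{n^2-n+o(1)}$, which is the bound predicted in \cite[Section 2.3]{AKOS}. The exponents proved there are $7$ when $n=3$ and $n^2-n/2$ when $n\geq 4$, the latter being reduced by $1/(2n-2)$ if $\delta\neq 0$.

\subsection{Matrices of a given rank}
Let $L_{m,n,r}(\cS)$ be the number of $m\times n$ matrices of rank $r$ with entries in $\cS$. We may assume that $1\leq r<m\leq n$. Theorem~\ref{th-sing} is a special case of the following result.

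\begin{theorem}\label{th-rank}
If $1\leq r<m\leq n$ then $L_{m,n,r}(\cS)=\abs{\cS}^{rn+o(1)}$ as $H\to\infty$. If moreover $(m,r)\neq (n,1)$ then
\[L_{m,n,r}(\cS)=\brac{C_{m,n,r}+O(H^{-c})}\abs{\cS}^{rn},\]
where $C_{m,n,r}>0$ is given by \eqref{eq-const}. In this case, for all but a proportion $O(H^{-c})$ of these matrices, either the rows or the columns lie on $r$ lines through the origin.
\end{theorem}

The closest earlier results are as follows.
\begin{itemize}
\item Katznelson \cite{Ka93,Ka94} proved asymptotic formulae for integer matrices, of order $H^{rn}$ if $m<n$ and $H^{rn}\log H$ if $m=n$. Shparlinski \cite{Sh10} proved the integer analogue of Theorem~\ref{th-det}.
\item For $\cF(H)$ it is shown in \cite{AKOS} that
\[H^{2rn}\ll L_{m,n,r}(\cF(H))\leq \begin{cases}H^{2mr+nr+n-r^2-r+o(1)}&\textrm{if }2m\geq n+r,\\ H^{2rn+2(m-r)+o(1)}&\textrm{otherwise.}\end{cases}\]
\item For $\cE(H)$ the same paper obtains the correct exponent when $r=1$, and when $(m,r)=(3,2)$ and $n\geq 4$.
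\item The method of \cite{AKOS} goes back to Blomer and Li \cite{BL} and to Mohammadi, Ostafe, and Shparlinski \cite{MOS}, who treat matrices whose entries are values of polynomials.
\item For entries in an arbitrary set of $N$ real numbers and $n\geq 4$, Shkredov and Shparlinski \cite{SS} show that $O(N^{n^2-2+2/n})$ matrices have a given determinant.
\end{itemize}

The approach of \cite{AKOS} is to fix part of the matrix and apply a worst-case bound for the number of solutions to a linear equation in fractions. Such bounds are essentially sharp, so one has to show that equations with many solutions seldom arise. This is the content of the moment estimate proved in Section~\ref{sec-subspaces}. The three theorems are deduced in Section~\ref{sec-apps}, and Section~\ref{sec-remarks} lists what we leave open.

\section{Fractions in a subspace}\label{sec-subspaces}
To treat both sets at once, let $A,Q\geq 1$ be integers and put
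\[\cF=\{a/q : \abs{a}\leq A,\ 1\leq q\leq Q\}\quad\textrm{and}\quad M=AQ,\]
so that $\abs{\cF}\leq 3M$. We write $f\lesssim g$ if $f\ll M^\epsilon g$ for every $\epsilon>0$, and $\norm{\cdot}$ denotes the maximum norm. Until Section~\ref{subsec-main} all matrices have entries in $\cF$. For a subspace $V\subseteq\bbq^n$ let $N(V)$ be the number of non-zero vectors in $V\cap\cF^n$.

\begin{theorem}\label{th-moment}
If $1\leq r<n$ then
\[\sum_V N(V)^n\lesssim M^{rn},\]
where $V$ ranges over the $r$-dimensional subspaces of $\bbq^n$ spanned by vectors in $\cF^n$. In particular, for $m\leq n$ there are $\lesssim M^{rn}$ matrices of size $m\times n$ and rank $r$.
\end{theorem}

The second assertion follows from the first, since at most $(N(V)+1)^m\ll N(V)^n$ of the matrices have row space $V$.

For $x\in\bbq^n$ let $q(x)$ be the vector of denominators of its coordinates in lowest terms, with $0=0/1$. Given positive integers $q=(q_1,\ldots,q_n)$, let $\sigma_k(q)$ be the positive integer whose $p$-adic valuation, for every prime $p$, is the $k$th largest of $v_p(q_1),\ldots,v_p(q_n)$. In terms of the relative greatest common divisors $g_I$ of the $q_i$ (see \cite[Appendix A]{BK}) this is $\prod_{\abs{I}\geq k}g_I$.

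Our proof combines two known devices. The first is that, in a linear relation between fractions, a prime which divides no coefficient cannot occur in just one denominator. This is used by Karatsuba \cite{Kar}, by Shparlinski \cite{Sh18}, and in \cite{AKOS}. The second is Katznelson's description of a subspace by short lattice vectors \cite{Ka93,Ka94}. Like Bloom and Kuperberg \cite[Section 2]{BK}, we sort the common divisors by size and let an extremal choice decide the order in which the variables are fixed.

\subsection{The case of $3\times 3$ matrices of unit fractions}
We first sketch the simplest case. Consider the singular $3\times 3$ matrices over $\cE(H)$ with no vanishing $2\times 2$ minor. Any two rows determine an equation
\[v_1x_1+v_2x_2+v_3x_3=0,\]
with non-zero integer coefficients, which the third row $x$ must satisfy. Away from the primes dividing $v_1v_2v_3$, the least common multiple of the denominators of $x$ equals $\sigma_2(q(x))$. There are therefore $\lesssim T$ solutions with $\sigma_2(q(x))<2T$.

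Here $T$ may be a large power of $H$. However, only $\lesssim H^3/T$ rows have $\sigma_2(q(x))\geq T$. We order the rows so that the last has the smallest value of $\sigma_2$, and suppose that this value lies in $[T,2T)$. Then there are $\lesssim (H^3/T)^2\cdot T\leq H^6$ matrices, which is the desired bound.

In general we must also choose the numerators, and we must allow minors to vanish. The second difficulty will be avoided by resampling the rows and transposing.

\subsection{Denominators and numerators}
Call an $r$-dimensional subspace of $\bbq^n$ \emph{generic} if it projects isomorphically onto every set of $r$ coordinates. A matrix of rank $r$ has generic column space exactly when every $r$ of its rows are independent, and similarly with rows and columns exchanged.

\begin{lemma}\label{lem-rare}
Let $2\leq k\leq n$ and $T\geq 1$. The number of $q\in\{1,\ldots,Q\}^n$ with $\sigma_k(q)\geq T$ is $\lesssim Q^nT^{1-k}$. There are none if $T>Q^{n/2}$.
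\end{lemma}
\begin{proof}
The product $q_1\cdots q_n\leq Q^n$ is divisible by $\sigma_k(q)^k$, which gives the second claim. This product therefore takes at most $\sum_{s\geq T}Q^n/s^k\ll Q^nT^{1-k}$ values. By the divisor bound each value arises from $\lesssim 1$ vectors $q$.
\end{proof}

\begin{lemma}\label{lem-denom}
Let $1\leq r<n$ and $T\geq 1$. Let $V\subseteq\bbq^n$ be a generic subspace of dimension $r$, spanned by vectors in $\cF^n$, and let $\Pi$ be a translate of $V$. Then $q(x)$ takes $\lesssim T$ values as $x$ ranges over the elements of $\Pi\cap\cF^n$ with $\sigma_{n-r+1}(q(x))\leq T$.
\end{lemma}
\begin{proof}
We may assume that $\Pi$ meets $\cF^n$. For every set $J$ of $r$ indices and every $j\notin J$ there is an identity
\[x_j=\beta_{J,j}+\sum_{i\in J}\alpha_{J,j,i}x_i\qquad (x\in\Pi).\]
By Cramer's rule all these coefficients have a common denominator $\Delta\leq (2M)^{O(1)}$.

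Let $q=q(x)$ and let $p\nmid\Delta$ be prime. The identities give $v_p(q_j)\leq\max_{i\in J}v_p(q_i)$ for all $j$. Take $J$ to consist of $r$ indices with $v_p(q_i)$ smallest. It follows that the largest of the valuations equals the $(n-r+1)$st largest. Hence
\[\lcm(q_1,\ldots,q_n)=d\,\sigma_{n-r+1}(q),\]
where $d\leq Q^n$ is composed of primes dividing $\Delta$. For every $\epsilon>0$ the number of such $d$ is at most
\[Q^{n\epsilon}\prod_{p\mid\Delta}(1-p^{-\epsilon})^{-1}\ll (Q^n\Delta)^\epsilon.\]
There are thus $\lesssim T$ possibilities for the least common multiple, and the divisor bound completes the proof.
\end{proof}

Let $V$ be as in Lemma~\ref{lem-denom} and let $q\in\{1,\ldots,Q\}^n$. We write $a/q=(a_1/q_1,\ldots,a_n/q_n)$ for $a\in\bbz^n$. Let $K(V,q)$ be the number of $a\in\bbz^n$ with $\norm{a}\leq 2A$ and $a/q\in V$, and let $V_q\subseteq V$ be the span of these vectors $a/q$.

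\begin{lemma}\label{lem-lattice}
Fix $q$, and fix $K\geq 1$ and $\rho\geq 1$. As $V$ varies subject to $K(V,q)\geq K$ and $\dim V_q=\rho$, there are $\lesssim (A^\rho/K)^n$ possibilities for $V_q$.
\end{lemma}
\begin{proof}
Let $\lambda_1\leq\cdots\leq\lambda_r$ be the successive minima, in the maximum norm, of the lattice $\{a\in\bbz^n : a/q\in V\}$. Exactly $\rho$ of them are at most $2A$. The standard bound for lattice points in terms of successive minima (see \cite{He}) gives
\[K\leq K(V,q)\leq 2^{r-1}\prod_{l=1}^r\brac{1+\frac{4A}{\lambda_l}}\ll\frac{A^\rho}{\lambda_1\cdots\lambda_\rho}.\]
So $V_q$ is spanned by $b_1/q,\ldots,b_\rho/q$ for some non-zero $b_l\in\bbz^n$ with $\norm{b_l}\leq 2A$ and $\prod_l\norm{b_l}\ll A^\rho/K$. There are $\lesssim 1$ choices of dyadic ranges for the $\norm{b_l}$, and each allows $\ll (A^\rho/K)^n$ such tuples.
\end{proof}

We say that $x\in\cF^n$ has \emph{type} $(T,K,\rho)$ relative to $V$ if $T$ and $K$ are powers of two and
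\[T\leq\sigma_{n-r+1}(q(x))<2T,\qquad K\leq K(V,q(x))<2K,\qquad \rho=\dim V_{q(x)}.\]
There are $\lesssim 1$ types, and always $T\leq Q^{n/2}$ and $\rho\leq r$. If $\rho=0$ then $K=1$. If $x\in V$ then $x\in V_{q(x)}$, so non-zero elements of $V\cap\cF^n$ have $\rho\geq 1$.

By taking differences of numerators, we see that a translate of $V$ contains at most $K(V,q)$ vectors $x\in\cF^n$ with $q(x)=q$. Together with Lemma~\ref{lem-denom} this shows that
\begin{equation}\label{eq-type}
\textrm{each translate of $V$ contains $\lesssim TK$ vectors of type $(T,K,\rho)$.}
\end{equation}

\subsection{Proof of Theorem~\ref{th-moment}}
There are three steps.
\begin{itemize}
\item \textbf{Step one.} We bound the number of square matrices with generic row space and rows of given types.
\item \textbf{Step two.} We deduce the theorem for subspaces whose points are not concentrated in a smaller subspace.
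\item \textbf{Step three.} We pass to arbitrary subspaces.
\end{itemize}

\subsubsection{Step one:}
The next lemma includes a second case, which is needed for Theorem~\ref{th-det}.

\begin{lemma}\label{lem-pivot}
Let $1\leq r<n$. Consider the $n\times n$ matrices, with rows $x_1,\ldots,x_n$, in one of the following two families:
\begin{enumerate}
\item[(a)] the rows span a generic subspace $V$ of dimension $r$;
\item[(b)] $r=n-1$, the rows $x_1,\ldots,x_{n-1}$ span a generic subspace $V$, and the determinant has a given non-zero value.
\end{enumerate}
Prescribe the type $(T_j,K_j,\rho_j)$ of each $x_j$ relative to $V$, and put $R_j=T_jK_j$. Let $i$ be an index with $\rho_i\geq 1$. For each matrix there is a set $B\subseteq\{1,\ldots,n\}\setminus\{i\}$ of size $r-\rho_i$ such that $V_{q(x_i)}$ and the $x_j$ with $j\in B$ span $V$. The number of matrices for which a given $B$ has this property is
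\begin{equation}\label{eq-pivot}
\lesssim M^{rn}\brac{\frac{T_i}{Q^n}}^{\rho_i-1}K_i^{\rho_i-r}\prod_{j\in B}\frac{1}{T_j}\prod_{j\notin B}\frac{R_j}{R_i}.
\end{equation}
\end{lemma}
\begin{proof}
The rows which lie in $V$ span it, and if $x_i$ is one of them then $x_i\in V_{q(x_i)}$. This gives the existence of $B$. We now choose the following data in turn.
\begin{enumerate}
\item The vector $q=q(x_i)$, in $\lesssim Q^nT_i^{r-n}$ ways, by Lemma~\ref{lem-rare}.
\item The space $V_q$, in $\lesssim (A^{\rho_i}/K_i)^n$ ways, by Lemma~\ref{lem-lattice}.
\item Each $x_j$ with $j\in B$, in $\lesssim M^n/T_j$ ways, by Lemma~\ref{lem-rare}. At this point $V$ is known.
\item The remaining rows, in increasing order of index.
\end{enumerate}
In (4) each row lies in a known translate of $V$. This translate is $V$ itself, except for $x_n$ in case (b), where it is fixed by the earlier rows and the determinant. There are fewer than $2K_i$ choices for $x_i$, whose denominators are known. By \eqref{eq-type} there are $\lesssim R_j$ choices for each of the other $n-r+\rho_i-1$ rows $x_j$. The total is
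\[\lesssim Q^nT_i^{r-n}\cdot\frac{A^{\rho_in}}{K_i^n}\cdot M^{(r-\rho_i)n}\cdot K_i\cdot (T_iK_i)^{n-r+\rho_i-1}\prod_{j\in B}\frac{1}{T_j}\prod_{j\notin B}\frac{R_j}{R_i},\]
which simplifies to \eqref{eq-pivot}.
\end{proof}

In case (a), a row with $\rho_j=0$ is zero and so has $R_j=1$. Since some row is non-zero, the maximum of the $R_j$ is attained at an index $i$ with $\rho_i\geq 1$. For this $i$, every factor after $M^{rn}$ in \eqref{eq-pivot} is at most $1$. Summing over the types and over $B$, we conclude that
\begin{equation}\label{eq-generic}
\#\{n\times n\textrm{ matrices of rank $r$ with generic row space}\}\lesssim M^{rn}.
\end{equation}

\subsubsection{Step two:}
Call a subspace $W\subseteq\bbq^n$ \emph{spread} if $N(W)\geq 1$ and $N(W')\leq 4^{-n}N(W)$ for every proper subspace $W'$ of $W$. Suppose that $W$ is spread of dimension $s$, and pick $n$ non-zero vectors of $W\cap\cF^n$ independently and uniformly. Any given $s$ of them are dependent with probability at most $s4^{-n}$. Since $\binom{n}{s}s4^{-n}\leq 1/2$, it follows that
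\begin{equation}\label{eq-resample}
N(W)^n\leq 2\,\#\left\{\begin{array}{c}n\times n\textrm{ matrices with row space }W\\ \textrm{and generic column space}\end{array}\right\}.
\end{equation}
The transposes of these matrices have generic row space, whether or not $W$ is generic. Hence \eqref{eq-generic} gives, for $1\leq s<n$,
\begin{equation}\label{eq-spread}
\sum_{\substack{W\textrm{ spread}\\ \dim W=s}}N(W)^n\lesssim M^{sn}.
\end{equation}

\subsubsection{Step three:}
Every $V$ with $N(V)\geq 1$ contains a spread subspace $W$ with $N(W)\geq 4^{-n^2}N(V)$. Indeed, as long as the current space is not spread we may pass to a proper subspace which holds more than a proportion $4^{-n}$ of its non-zero points, and this can happen at most $n$ times.

If $V$ occurs in Theorem~\ref{th-moment} and $\dim W=s$, then $V$ is spanned by $W$ and $r-s$ vectors of $\cF^n$. Therefore, by \eqref{eq-spread},
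\[\sum_VN(V)^n\ll\sum_{s=1}^rM^{(r-s)n}\sum_{\substack{W\textrm{ spread}\\ \dim W=s}}N(W)^n\lesssim M^{rn}.\]
This proves Theorem~\ref{th-moment}.

\section{Counting matrices}\label{sec-apps}
We will take $(A,Q)=(H,H)$ if $\cS=\cF(H)$ and $(A,Q)=(1,H)$ if $\cS=\cE(H)$. In both cases $\cS\subseteq\cF$, $M\asymp\abs{\cS}$, and $Q=H$. The arguments of the next two subsections hold for all $A$ and $Q$.

\subsection{Proof of Theorem~\ref{th-det}}
We show that $\lesssim M^{n(n-1)}$ matrices have determinant $\delta$. For $\delta=0$ this follows from Theorem~\ref{th-moment}, so let $\delta\neq 0$.

Suppose first that deleting some row $i$ and column $j$ leaves a singular matrix. By Theorem~\ref{th-moment} (or trivially, if it is zero) this submatrix can be chosen in $\lesssim M^{(n-1)(n-2)}$ ways. The entries of column $j$ outside row $i$ can be chosen in $\ll M^{n-1}$ ways. Row $i$ then lies in a known affine hyperplane, which leaves $\ll M^{n-1}$ choices. The product is $\lesssim M^{n(n-1)}$.

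Otherwise every $n-1$ rows span a generic subspace. Permuting the rows, which at worst changes the sign of $\delta$, we may assume that $\sigma_2(q(x_j))$ is smallest for $j=n$. We are in case (b) of Lemma~\ref{lem-pivot}, with $\rho_j\geq 1$ for all $j<n$. If $\rho_n=0$ then $R_n=T_n\leq T_1\leq R_1$. So the maximum of the $R_j$ is always attained at an index $i$ with $\rho_i\geq 1$, and for this index \eqref{eq-pivot} is $\lesssim M^{n(n-1)}$. Summing over the types and over $B$ completes the proof.

\subsection{Non-degenerate matrices}
Call a subspace \emph{split} if it has a basis of vectors with pairwise disjoint supports. A matrix of rank $r$ has split column space exactly when its rows lie on $r$ lines through the origin. Equivalently, every minimal dependent set of rows has at most two elements.

\begin{theorem}\label{th-paucity}
Let $1\leq r<m\leq n$.
\begin{enumerate}
\item If $m<n$ then there are $\lesssim M^{rn}Q^{-(n-m)/2}$ matrices of size $m\times n$ and rank $r$ whose column space is not split.
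\item There are $\lesssim M^{rn}Q^{-c}$ matrices of size $n\times n$ and rank $r$ for which neither the row space nor the column space is split.
\end{enumerate}
\end{theorem}

Every line is split, so in the proof we assume that $r\geq 2$.

\subsubsection{Rectangular matrices}
Let $U\subseteq\bbq^m$ be the column space of a matrix counted in (1). This matrix has a minimal dependent set of $k\geq 3$ rows. The projection of $U$ onto the corresponding coordinates is a generic hyperplane in $\bbq^k$, spanned by vectors in $\cF^k$.

By Lemmas~\ref{lem-rare} and \ref{lem-denom}, the points of $\cF^k$ on this hyperplane have $\lesssim Q^{k/2}$ different denominator vectors. Each of these belongs to $\ll A^{k-1}$ points. The fibres of the projection have dimension $r-k+1$, and so contain $\ll M^{r-k+1}$ points of $\cF^m$. Thus
\[N(U)\lesssim M^rQ^{1-k/2}\leq M^rQ^{-1/2}.\]
Applying Theorem~\ref{th-moment} in $\bbq^m$, we find that the number of matrices is
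\[\ll\sum_UN(U)^n\lesssim (M^rQ^{-1/2})^{n-m}\sum_UN(U)^m\lesssim M^{rn}Q^{-(n-m)/2}.\]
This proves (1).

\subsubsection{Reduction to generic spaces}
In the rest of the proof, the matrices being counted are $n\times n$ of rank $r$.

\begin{lemma}\label{lem-reduce}
Let $\mathcal{V}$ be any family of $r$-dimensional subspaces of $\bbq^n$. Among the matrices with row space in $\mathcal{V}$, let $N_1$ be the number whose column space is not split, and $N_2$ the number whose column space is generic. Then
\[N_1\lesssim N_2+M^{rn}Q^{-1/(2n)}.\]
\end{lemma}
\begin{proof}
Put $Z=Q^{1/(2n)}$, and let $V$ be the row space of a matrix counted by $N_1$. By \eqref{eq-resample}, the matrices for which $V$ is spread contribute $O(N_2)$.

Suppose that $V$ is not spread and $N(V)>Z$. Then $V$ contains a spread subspace $W$ of dimension $s<r$ with $N(W)\gg N(V)$. Choose $W$, then $r-s$ rows which together with $W$ span $V$, and then the other rows. There are at most $n-1$ of the latter, with $\ll N(W)$ choices for each. By \eqref{eq-spread} the contribution is
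\[\ll\sum_{s<r}M^{(r-s)n}\sum_{\substack{W\textrm{ spread},\ \dim W=s\\ N(W)\gg Z}}N(W)^{n-1}\lesssim \frac{M^{rn}}{Z}.\]

Finally suppose that $N(V)\leq Z$, and take a minimal dependent set of $k\geq 3$ rows. If $k=n$ then $r=n-1$ and the matrix is counted by $N_2$. If $k<n$ then, by part (1) of Theorem~\ref{th-paucity}, these rows can be chosen in $\lesssim M^{(k-1)n}Q^{-1/2}$ ways. A further $r-k+1$ rows determine $V$, after which each other row has $\ll Z$ possibilities. The contribution is $\lesssim M^{rn}Q^{-1/2}Z^{n-1}=M^{rn}/Z$.
\end{proof}

Apply Lemma~\ref{lem-reduce} with $\mathcal{V}$ the family of subspaces which are not split. Then transpose, and apply it again with $\mathcal{V}$ the family of generic subspaces. This reduces (2) to the bound
\begin{equation}\label{eq-G}
\abs{\mathcal{G}}\lesssim M^{rn}Q^{-c},
\end{equation}
where $\mathcal{G}$ is the set of matrices whose row and column spaces are both generic. For $X\in\mathcal{G}$ let $R(X)=\max_jR_j$, in the notation of Lemma~\ref{lem-pivot}(a). Let $1\leq Z\leq Q$ be a parameter to be chosen.

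\subsubsection{Matrices with $R(X)$ large}
We claim that
\begin{equation}\label{eq-large}
\#\{X\in\mathcal{G} : R(X)>Z\}\lesssim M^{rn}/Y,\quad\textrm{where}\quad Y=Z^{1/(n+2)}.
\end{equation}
Fix the types of the rows, and assume without loss of generality that $R_1=R(X)$. No row is zero, so any index may serve as $i$ in Lemma~\ref{lem-pivot}. Moreover any $r$ rows are independent. Hence, if $\rho_i=1$, then \emph{every} set $B\not\ni i$ of size $r-1$ has the property required in that lemma. Note that $1\leq r-1\leq n-2$.

First take $i=1$. If $\rho_1\geq 2$ then \eqref{eq-pivot} is $\lesssim M^{rn}Q^{-n/2}$, which is enough. If $\rho_1=1$, we choose $B$ with $2\notin B$ and obtain the bound
\[\lesssim M^{rn}\frac{R_2}{K_1R_1}.\]
This too is enough, unless $K_1\leq Y$ and $R_2\geq R_1/Y$.

In the remaining case $T_1=R_1/K_1>Z/Y$, and we take $i=2$. The last product in \eqref{eq-pivot} is now at most $Y^n$. If $\rho_2\geq 2$ the bound is $\lesssim M^{rn}Q^{-n/2}Y^n$. If $\rho_2=1$ we choose $B$ with $1\in B$, and the bound is $\lesssim M^{rn}Y^n/T_1$. Both are at most $M^{rn}Y^{n+1}/Z=M^{rn}/Y$. This proves \eqref{eq-large}.

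\subsubsection{Matrices with $R(X)$ small}
The set $\mathcal{G}$ is closed under transposition, so by \eqref{eq-large} it remains to count those $X\in\mathcal{G}$ with $R(X)\leq Z$ and $R(X^{\mathsf T})\leq Z$. By \eqref{eq-type}, such a matrix is determined up to $\lesssim Z^n$ possibilities by any $r$ of its rows, and likewise by any $r$ of its columns. We show that some $r$ rows or some $r$ columns must be atypical.

The matrices with a zero entry contribute $\lesssim M^{rn-1}Z^n$, so suppose there is no such entry. Write the entries as $a_{ij}/q_{ij}$ in lowest terms, and consider the top left $(r+1)\times(r+1)$ submatrix. Let $C_{ij}$ be its minor with row $i$ and column $j$ deleted, and let
\[D_{ij}=C_{ij}\prod_{\substack{1\leq k,l\leq r+1\\ k\neq i,\ l\neq j}}q_{kl},\]
which is an integer. The submatrix is singular, so its adjugate has rank at most one and $C_{11}C_{22}=C_{12}C_{21}$. That is,
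\[D_{11}D_{22}\,q_{12}q_{21}=D_{12}D_{21}\,q_{11}q_{22}.\]
It follows that
\[\abs{D_{11}}\leq Q\gcd(D_{11},q_{22})\gcd(D_{11},D_{12})\gcd(D_{11},D_{21}).\]
So either $\abs{D_{11}}\leq Q^{3/2}$, or one of these three greatest common divisors exceeds $Q^{1/6}$.

The condition on $\gcd(D_{11},D_{21})$ involves only columns $2,\ldots,r+1$ of $X$, and the other three conditions involve only rows $2,\ldots,r+1$. By Lemma~\ref{lem-gcd} in the appendix, each condition leaves $\lesssim M^{rn}Q^{-\eta}$ choices for these rows or columns, where $0<\eta\leq 1$ depends only on $r$. Altogether
\[\abs{\mathcal{G}}\lesssim M^{rn}\brac{Z^{-1/(n+2)}+Z^nQ^{-\eta}}.\]
The choice $Z=Q^{\eta/(2n)}$ gives \eqref{eq-G}, and completes the proof of Theorem~\ref{th-paucity}.

\subsection{Proof of Theorems~\ref{th-sing} and \ref{th-rank}}\label{subsec-main}
From now on matrices have entries in $\cS$. If $(m,r)=(n,1)$ then the upper bound in Theorem~\ref{th-rank} follows from Theorem~\ref{th-moment}, and the lower bound comes from matrices whose rows are all equal. We therefore assume that $(m,r)\neq (n,1)$, so that $m-r+1<n$. By Theorem~\ref{th-paucity} we need only count matrices with a split row or column space.

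Let $\cP_k$ be the set of primitive vectors in $\bbz^k$ with no zero coordinate and with first coordinate positive. For $u\in\cP_k$ let
\[\nu(u)=\#\{t\in\bbq\setminus\{0\} : tu\in\cS^k\},\]
and note that $\nu(u)\leq\abs{\cS}$.

\begin{lemma}\label{lem-lines}
Let $1\leq k<n$. For each $u\in\cP_k$ there is a number $\omega(u)$, independent of $H$, such that
\[\frac{\nu(u)}{\abs{\cS}}=\omega(u)+O\brac{\norm{u}^{O(1)}H^{-1/2}}.\]
Moreover, uniformly in $H$ and $Y\geq 1$,
\[\sum_{\substack{u\in\cP_k\\ \norm{u}>Y}}\brac{\omega(u)+\frac{\nu(u)}{\abs{\cS}}}^n\ll Y^{-1/(2k)}.\]
\end{lemma}
\begin{proof}
First let $\cS=\cE(H)$. Let $w\in\cP_k$ be proportional to $(1/u_1,\ldots,1/u_k)$. The map $u\mapsto w$ is an involution of $\cP_k$, and $\norm{u}\leq\norm{w}^k$. We have $\nu(u)=2\lfloor H/\norm{w}\rfloor$, so both claims hold with $\omega(u)=1/\norm{w}$.

Now let $\cS=\cF(H)$, and put $L=\lcm(u_1,\ldots,u_k)$. For each $d\mid L$ write $u_i/d=b_i/f_i$ in lowest terms, with $f_i>0$, and put $h_d=\norm{b}\norm{f}$. The non-zero rationals $t$ whose denominator has greatest common divisor $d$ with $L$ are those of the form $t=a/(de)$, with $a\neq 0$, $e\geq 1$, and
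\begin{equation}\label{eq-coprime}
\gcd(e,L/d)=\gcd(a,de)=1.
\end{equation}
For such $t$ the fraction $tu_i=ab_i/(ef_i)$ is in lowest terms. Hence $tu\in\cS^k$ exactly when $\abs{a}\leq H/\norm{b}$ and $e\leq H/\norm{f}$. If $\theta_d\in[0,1]$ is the density of the pairs $(a,e)$ satisfying \eqref{eq-coprime}, then M\"obius inversion gives
\[\nu(u)=2H^2\sum_{d\mid L}\frac{\theta_d}{h_d}+O(\tau(L)^3H\log H).\]
The first claim follows, with $\omega(u)=\zeta(2)\sum_{d\mid L}\theta_d/h_d$.

Dropping \eqref{eq-coprime} shows that $\omega(u)$ and $\nu(u)/\abs{\cS}$ are both $\ll\sum_{d\mid L}1/h_d$. Since $u$ is primitive, $d=\lcm(f_1,\ldots,f_k)$. Thus $(b,f)$ determines $(u,d)$, and we have $\norm{u}\leq h_d^k$ and $L\leq h_d^{k^2}$. By H\"older's inequality and the divisor bound,
\[\Bigl(\sum_{d\mid L}h_d^{-1}\Bigr)^n\leq\tau(L)^n\sum_{d\mid L}h_d^{-n}\ll\sum_{d\mid L}h_d^{-n+1/4}.\]
There are $\ll h^k\log(2h)$ pairs $(b,f)$ with $\norm{b}\norm{f}\leq h$. Since $n\geq k+1$, summing over dyadic ranges of $h_d>Y^{1/k}$ gives the second claim.
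\end{proof}

In particular the series
\[\kappa_{k,n}=\sum_{u\in\cP_k}\omega(u)^n\]
converges for $k<n$. It is at least $1$, because $\omega(1,\ldots,1)=1$, and $\kappa_{1,n}=1$. We define
\begin{equation}\label{eq-const}
C_{m,n,r}=(1+1_{m=n})\sum_{\{I_1,\ldots,I_r\}}\kappa_{\abs{I_1},n}\cdots\kappa_{\abs{I_r},n}.
\end{equation}
The sum is over unordered collections of $r$ disjoint non-empty subsets of $\{1,\ldots,m\}$. When $\cS=\cE(H)$, which does not contain zero, these subsets are also required to cover $\{1,\ldots,m\}$. In either case $\abs{I_\alpha}\leq m-r+1<n$.

A split column space $U$ corresponds to exactly one such collection, together with vectors $u_\alpha\in\cP_{\abs{I_\alpha}}$ supported on the $I_\alpha$. Fix $U$, and select one index from each $I_\alpha$. A matrix with columns in $U$ is determined by the $r\times n$ submatrix formed by the selected rows. Exactly $\prod_\alpha\nu(u_\alpha)^n$ of the submatrices which arise have no zero entry. Only $O(\abs{\cS}^{rn-1})$ matrices of size $r\times n$ have a zero entry or rank less than $r$. The number of matrices with column space $U$ is therefore
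\begin{equation}\label{eq-U}
\prod_{\alpha=1}^r\nu(u_\alpha)^n+O(\abs{\cS}^{rn-1}).
\end{equation}
It is also at most $\prod_\alpha(2\nu(u_\alpha))^n$, since it vanishes if some $\nu(u_\alpha)$ does.

We use \eqref{eq-U} for the $O(Y^m)$ spaces with $\norm{u_\alpha}\leq Y$ for all $\alpha$, and the upper bound for the others. By Lemma~\ref{lem-lines}, the number of matrices of rank $r$ with split column space is
\[\abs{\cS}^{rn}\Bigl(\sum_{\{I_1,\ldots,I_r\}}\prod_{\alpha=1}^r\kappa_{\abs{I_\alpha},n}+O\bigl(Y^{O(1)}H^{-1/2}+Y^{-1/(2n)}\bigr)\Bigr).\]
Taking $Y$ to be a small power of $H$ makes the inner error term $O(H^{-c})$. With Theorem~\ref{th-paucity}(1), this proves Theorem~\ref{th-rank} for $m<n$.

If $m=n$, and so $r\geq 2$, then there are equally many matrices with split row space. When both spaces are split, two of the columns are dependent, and so the $r\times n$ submatrix above has a vanishing $2\times 2$ minor. This allows $O(\abs{\cS}^{rn-1})$ matrices for each $U$. Dividing the spaces $U$ into two classes as before, we see that $O(\abs{\cS}^{rn}H^{-c})$ matrices have been counted twice. Theorem~\ref{th-paucity}(2) now completes the proof of Theorem~\ref{th-rank}.

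Theorem~\ref{th-sing} follows with $C_n=C_{n,n,n-1}$. Indeed, the matrices of rank at most $n-2$ are negligible by Theorem~\ref{th-moment}, and among $n$ vectors lying on $n-1$ lines some two are dependent. Explicitly,
\[C_n=\begin{cases}n(n-1)\kappa_{2,n}+2n&\textrm{if }\cS=\cF(H),\\ n(n-1)\kappa_{2,n}&\textrm{if }\cS=\cE(H).\end{cases}\]
The set $\cP_2$ has two vectors of norm $1$ and $4\phi(h)$ vectors of norm $h$ for each $h\geq 2$. For unit fractions this gives $\kappa_{2,n}=4\zeta(n-1)/\zeta(n)-2$.

\section{Further remarks}\label{sec-remarks}

\subsection{The error term}
The saving in Theorem~\ref{th-paucity}(2) is small, and we have not tried to optimise it. Requiring three rows to sum to zero, with a common denominator in each column of these rows, produces $\gg H^{2n^2-3n}$ singular matrices over $\cF(H)$. It is natural to ask whether there are at most $H^{2n^2-3n+o(1)}$ singular matrices without a dependent pair of rows or columns. When $Q=1$ that theorem saves nothing, as must be the case in view of Katznelson's formula.

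\subsection{Non-zero determinants and characteristic polynomials}
Theorem~\ref{th-det} is optimal as a bound valid for every $\delta$, but we do not claim that it is optimal for $\delta\neq 0$. In that case the heuristic of \cite[Section 2.3]{AKOS} suggests the much smaller bound $H^{n^2+o(1)}$ for $\cF(H)$. The same authors expect that at most $H^{n^2-n+o(1)}$ matrices over $\cF(H)$ share a characteristic polynomial. We prove neither statement.

\appendix
\section{Common divisors of minors}
Here we show that two maximal minors of a random array of fractions are, once their denominators are cleared, nearly coprime. The argument eliminates one variable at a time, as in the sieve of Ekedahl \cite{Ek} and Poonen \cite{Po}. We give it in full because we need uniformity in $A$ and $Q$.

Let the variables $a_{ij}$ be uniform on the non-zero integers in $[-A,A]$, and let the $q_{ij}$ be uniform on $\{1,\ldots,Q\}$, all independently. A \emph{cleared minor} is a minor of the matrix $(a_{ij}/q_{ij})$ multiplied by all the $q_{ij}$ in the corresponding submatrix. For instance, the cleared minor on the first $s$ rows and columns is
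\begin{equation}\label{eq-cleared}
\sum_{\pi\in S_s}\operatorname{sgn}(\pi)\prod_{i=1}^s\Bigl(a_{i\pi(i)}\prod_{\substack{1\leq j\leq s\\ j\neq\pi(i)}}q_{ij}\Bigr).
\end{equation}
It has degree at most one in each variable, and different permutations give different monomials in the $q_{ij}$. In particular it vanishes with probability $O(1/Q)$.

\begin{lemma}\label{lem-gcd}
Let $r\geq 2$, and let $D$ and $D'$ be two different cleared $r\times r$ minors of an $r\times(r+1)$ array. There is some $\eta\in(0,1]$, depending only on $r$, such that outside an event of probability $\lesssim Q^{-\eta}$ we have
\[\abs{D}>Q^{3/2},\qquad\gcd(D,D')\leq Q^{1/6},\qquad\gcd(D,q_{ij})\leq Q^{1/6}\textrm{ for all }i,j.\]
\end{lemma}

Distinct matrices over $\cF\setminus\{0\}$, written in lowest terms, give distinct arrays. The conclusions therefore fail for $\lesssim M^{r(r+1)}Q^{-\eta}$ such matrices, which is the form used in Section~\ref{sec-apps}.

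\begin{proof}
For fixed integer polynomials $F$ and $G$ in our variables, write $F\perp G$ if there is a constant $C$ such that, uniformly for $1\leq Y\leq Q$,
\[\mathbb{P}\brac{FG=0\textrm{ or }\gcd(F,G)>Y^C}\lesssim 1/Y.\]
This symmetric relation has the following properties.
\begin{enumerate}
\item If $F\perp G_1$ and $F\perp G_2$ then $F\perp G_1G_2$.
\item If $t$ and $t'$ are distinct variables then $t\perp t'$.
\item Let $G=G_0+G_1q$, where $q$ is one of the $q_{ij}$ and does not occur in $F$, $G_0$, or $G_1$. If $F\perp G_0$ or $F\perp G_1$, then $F\perp G$.
\item If $t$ is a variable and $E\neq t$ is a cleared minor then $t\perp E$.
\end{enumerate}
The first is clear. The second holds because an integer $d\geq 1$ divides both $t$ and $t'$ with probability at most $1/d^2$.

For (3), condition on all variables but $q$. We may assume that $F\neq 0$, that $(G_0,G_1)\neq(0,0)$, and that $e=\gcd(F,G_0,G_1)\leq Y^C$. Then $G=0$ with probability at most $1/Q$. If $\gcd(F,G)>Y^{C+1}$, then some divisor $d>Y$ of $F/e$ divides $G_0/e+qG_1/e$. By the definition of $e$, such a $d$ is coprime to $G_1/e$. So $q$ lies in a single class modulo $d$, which has probability at most $1/d+1/Q\leq 2/Y$. There are $\lesssim 1$ choices of $d$, and (3) follows.

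By iterating (3), we see that if $G$ is multilinear in some of the $q_{ij}$, none of which occurs in $F$, then to prove $F\perp G$ it is enough to prove the same for one coefficient of $G$ with respect to these variables.

For (4), note that $\gcd(t,E)=\gcd(t,E|_{t=0})$, and recall that $E$ vanishes with probability $O(1/Q)$. At least one term of \eqref{eq-cleared} survives when $t$ is set to zero. So $E|_{t=0}$, as a polynomial in the $q_{ij}$, has a coefficient which is, up to sign, a product of variables $a_{ij}$ other than $t$. Now apply (1), (2), and (3).

We next prove, by induction on $s$, that $D\perp D'$ for any two different cleared maximal minors of an $s\times(s+1)$ array, and hence also of an $(s+1)\times s$ array. For $s=1$ this is (2). For $s\geq 2$, suppose that $D$ omits column $1$ and $D'$ omits column $2$. Let $E_i$ be the cleared minor which omits both these columns and row $i$. Up to sign,
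\[F=a_{22}E_2\prod_{l\geq 3}q_{2l}\quad\textrm{and}\quad G=a_{11}E_1\prod_{l\geq 3}q_{1l}\]
are, respectively, a coefficient of $D$ as a polynomial in $q_{12},\ldots,q_{s2}$, and a coefficient of $D'$ as a polynomial in $q_{11},\ldots,q_{s1}$. By induction $E_1\perp E_2$, so $F\perp G$ by (1), (2), and (4). Since $G$ involves no variable from column $2$, we deduce that $D\perp G$. Since $D$ involves no variable from column $1$, we deduce that $D\perp D'$.

It remains to bound $\abs{D}$ from below. After relabelling, $D$ is given by \eqref{eq-cleared} with $s=r$. For fixed integers $G_0$ and $G_1$, and $q$ uniform on $\{1,\ldots,Q\}$,
\[\mathbb{P}\brac{\abs{G_0+G_1q}<\abs{G_1}Q/Y}\leq 3/Y.\]
Apply this successively to the $r(r-1)$ variables $q_{ij}$ with $i\neq j$, each time passing to the coefficient of that variable. The last coefficient is $a_{11}\cdots a_{rr}$, a non-zero integer. So, outside an event of probability $O(1/Y)$,
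\[\abs{D}\geq (Q/Y)^{r(r-1)}\geq (Q/Y)^2.\]
All three conclusions follow on taking $Y=Q^\eta$ with $\eta$ sufficiently small.
\end{proof}

\end{document}
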